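\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
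\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fin}{\rule{2mm}{2mm}}

\begin{document}

\title{\textbf{Interior Regularity for Rapidly Rotating Fluids}\\
\textbf{in an Arbitrary Container}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast rotation is known to prevent singularities of three-dimensional
viscous flows in a few geometries where the inertial waves can be
computed explicitly. We show that this effect is local. We consider a
suitable weak solution of the Navier-Stokes-Coriolis system in an
arbitrary open set, with arbitrarily large energy and without any
boundary condition. If the rotation speed $\Omega$ is large enough, the
solution is regular outside a thin layer along the walls and a bounded
number of vertical columns, whose radius is a negative power of
$|\Omega|$ and whose lifetime is of order $|\Omega|^{-2/3}$. No such
column occurs on a vertical line that stays away from the walls.
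\end{abstract}

\section{Introduction}

Rotation is one of the few physical effects that are known to rule out
singularities in three-dimensional viscous flows of arbitrary size.
Babin, Mahalov and Nicolaenko \cite{bmn} proved that, in a periodic box,
any given smooth datum generates a global smooth solution once the
rotation is fast enough. Chemin, Desjardins, Gallagher and Grenier
\cite{cdgg2,cdgg} proved the same in $\RR^3$; see \cite{it,flx} for later
developments. Gallay and Roussier-Michon \cite{gr} treated flows of
infinite energy in the layer $\RR^2\times\TT^1$, see also \cite{ot}. They
point out that vertical periodicity is not physical: it is a device for
isolating the bulk of the fluid from the boundaries. This leaves a basic
question open. Does rotation regularize the bulk when the boundaries are
really there?

The known proofs do not answer it, because they are global in space. In
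$\RR^3$ and in the layer, one uses the fact that inertial waves escape to
infinity. In a periodic box, or in an upright cylinder with slip
conditions \cite{mn}, one expands the flow in explicit eigenmodes and
studies their resonances. In a general container the waves do not escape,
and no basis of smooth modes is available. Worse, reflections on sloping
walls can drive the energy to small scales, and they do so faster when
the rotation is faster; see \cite{cs} for the mathematics of such wave
attractors. The works that deal with no-slip walls or curved boundaries
\cite{gm,masmoudi,cfg,jdg} construct Ekman layers and identify the
limiting flow, for flat walls or well-prepared data. For general large
data in a container without symmetry, we know of no result in which
rotation improves regularity.

Our purpose is to develop a regularity theory that makes no use of the
geometry. Let $\DD\subset\RR^3$ be any open set, with points
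$x=(x_h,x_3)\in\RR^2\times\RR$, and let $0<T_0\le\infty$. In
$(0,T_0)\times\DD$ we study the Navier-Stokes-Coriolis system
\begin{equation}\label{NSC}
 \partial_tu+(u\cdot\nabla)u+\Omega\,e_3\wedge u\,=\,\Delta u-\nabla p~,
 \qquad \div u\,=\,0~,
\end{equation}
where $\Omega\in\RR$. No boundary condition is imposed. Our only
quantitative assumption is the energy bound
\begin{equation}\label{Mdef}
 \|u\|_{L^\infty(0,T_0;L^2(\DD))}+\|\nabla u\|_{L^2((0,T_0)\times\DD)}
 \,\le\,M~,
\end{equation}
where $M\ge2$ is arbitrary. As in \cite{ckn}, a distributional solution
satisfying \eqref{Mdef} is called a {\em suitable weak solution} if $p$ is
locally in $L^{3/2}$ and if, in the sense of distributions,
\begin{equation}\label{LEI}
 (\partial_t-\Delta)|u|^2+2|\nabla u|^2+\div\bigl((|u|^2+2p)u\bigr)\,\le\,0~.
\end{equation}
We say that $u$ has {\em initial datum} $u_0$ if $u(t)\to u_0$ locally in
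$L^2$ as $t\to0$. A point $(t,x)$ is {\em regular} if $u$ is essentially
bounded in a backward cylinder $(t-\rho^2,t)\times B(x,\rho)$.

The main example is a smooth bounded container with no-slip walls. For
any divergence-free $u_0\in H^1_0(\DD)$, the construction of \cite{ckn},
which is not affected by the skew-symmetric Coriolis term, gives a global
suitable weak solution. It satisfies \eqref{Mdef} with $M$ independent of
$\Omega$.

\medskip
Our main result is the following.

\begin{thm}\label{main}
There exist universal constants $\gamma>0$ and $C_0>0$ with the following
property. Let $\DD\subset\RR^3$ be open, and let $u$ be a suitable weak
solution of \eqref{NSC} satisfying \eqref{Mdef}. If $|\Omega|\ge M^{C_0}$,
there is a family of at most $M^{C_0}$ columns
\begin{equation}\label{columns}
 \bigl\{(t,x)\,\big|\,|t-t_j|\le4|\Omega|^{-2/3}\,,~
 |x_h-y_j|\le|\Omega|^{-\gamma}\bigr\}
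\end{equation}
outside which every point $(t,x)\in(0,T_0)\times\DD$ with
\[
 \dist(x,\partial\DD)\,\ge\,1/M\qquad\hbox{and}\qquad t\,\ge\,4|\Omega|^{-2/3}
\]
is regular. If $u$ has an initial datum with $\|u_0\|_{H^1(\DD)}\le M$,
the condition on $t$ can be dropped.
\end{thm}

For given data, the number of exceptional columns thus stays bounded as
$|\Omega|\to\infty$, while their radius and their lifetime tend to zero.
Everywhere else in the bulk the flow is regular for all times, whatever
happens at the walls. Our second result says that the exceptional columns
can only come from the walls.

\begin{thm}\label{main2}
Let $\DD=\{|x_h|<1\}\times Y$, where $Y=\RR$ or $Y=\RR/h\ZZ$ with $h>0$.
For any $M\ge2$ there exist $\Omega_0$ and $\Theta_0$, depending only on
$M$ and $Y$, such that the following holds. If $|\Omega|\ge\Omega_0$ and
$u$ is a suitable weak solution of \eqref{NSC} satisfying \eqref{Mdef},
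then every point with $|x_h|\le1/2$ and $\Theta_0|\Omega|^{-2/3}\le t<T_0$
is regular. If $u$ has an initial datum with $\|u_0\|_{H^1(\DD)}\le M$,
this holds for $0<t<T_0$.
\end{thm}

Theorem~\ref{main2} has the form of the local regularity theorem of
Caffarelli, Kohn and Nirenberg \cite{ckn}, with fast rotation in place of
smallness. It contains the absence of singular points for $H^1$ data in
$\RR^3$, in $\RR^2\times\TT^1$ and in all periodic boxes, with one proof
and without any study of resonances. It also applies when obstacles or
coasts of any shape are placed in these domains: singularities are then
confined to a neighborhood of the vertical shadow of the boundary.

The proofs rest on a simple balance. An inertial wave of wave number $k$
travels at speed at most $|\Omega|/k$ and is damped in a time $k^{-2}$.
Its range is therefore $(K/k)^3$, where
\[
 K\,=\,|\Omega|^{1/3}
\]
is the inverse width of Stewartson's layers \cite{stewartson}. Waves with
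$k\gg K$ cannot carry a disturbance from the wall to the bulk. Waves with
$k\le K$ can, but they disperse on the way. We show that this local
dispersion gains exactly one dimension: up to wave number $K$, {\em every}
weak solution satisfies, in the mean over time, the Bernstein inequalities
of a planar flow (Proposition~\ref{twoD}). In that range the energy is a
critical quantity, as in two dimensions. Next, the waves that move quickly
in the horizontal directions satisfy better estimates and hardly interact.
The remaining ones stay in thin vertical tubes, where we can write an
energy inequality for them (Proposition~\ref{flux}). If their energy above
wave number $K$ is small in a tube, an induction on the wave number shows
that it decays so fast that classical $\epsilon$-regularity applies.
Otherwise the tube dissipates a definite amount of energy, and this can
only happen a bounded number of times.

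\medskip
We add some comments on these statements and on their sources.

\smallskip\noindent{\bf 1)} We do not prove global regularity in a general
container. The layer along the walls and the columns \eqref{columns} are
left open. In a column of width $1/K$, system \eqref{NSC} formally reduces
to the model of Julien, Knobloch and Werne \cite{jkw}, for which the energy
is supercritical. To our knowledge, global regularity for that model is
known only when a vertical dissipation is added \cite{cgt}. We therefore
expect that removing the columns requires information about the walls.

\smallskip\noindent{\bf 2)} One may increase $M$ in Theorem~\ref{main}.
Taking $M=|\Omega|^\sigma$ with $\sigma>0$ small gives a wall layer of
thickness $|\Omega|^{-\sigma}$ and at most $|\Omega|^{C_0\sigma}$ columns.
In both theorems, the proof also gives $|u|\le|\Omega|^{3/5}$ almost
everywhere in the regular region described, for $t\ge1/|\Omega|$. No bound
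on the pressure is needed.

\smallskip\noindent{\bf 3)} The theorem of \cite{ckn} bounds the Hausdorff
measure of the singular set, but allows singular points to be scattered
throughout the container. Theorem~\ref{main} is closer in form to the
results known for energy-critical problems, such as Struwe's theorem on
the harmonic map flow \cite{struwe}. Our counting argument is of the same
type as his.

\smallskip\noindent{\bf 4)} Several tools are borrowed. The localization
by the Biot-Savart law comes from \cite{clm,kwon}, and the
$\epsilon$-regularity theorems without pressure from \cite{wolf,kwon}. The
sharp decay of the inertial wave kernel is due to \cite{klt} in $L^\infty$
and to \cite{flx} in $L^q$. Strichartz estimates on time intervals that
depend on the frequency are used as in \cite{bgt}, and the energy flux is
written as a commutator as in \cite{cet}. A local approach to the weak
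limit of rotating fluids was given in \cite{gsr}.

\medskip
In Section~\ref{local} we state a local criterion that implies both
theorems, and we establish the dispersive and energy estimates.
Section~\ref{bulk} contains the proofs of the criterion and of
Theorems~\ref{main} and \ref{main2}. Appendix~\ref{appA} deals with the
localization of Fourier multipliers, and Appendix~\ref{appB} with the
linear equation.

\section{A local criterion for the Navier-Stokes-Coriolis equation}
\label{local}

After a reflection we may assume $\Omega>0$. We set
\[
 K\,=\,\Omega^{1/3}~,\qquad r\,=\,\Omega^{-\gamma}~,\qquad
 \epsilon\,=\,r^2~,
\]
where the small constant $\gamma$ will be fixed in
Proposition~\ref{twoD}. Given $z_-\le0\le z_+$, let
\[
 \cO_\rho\,=\,\{|x_h|<\rho\,,~z_--\rho<x_3<z_++\rho\}~.
\]
We consider a suitable weak solution in $(0,T)\times\cO_6$ which satisfies
\eqref{Mdef} on that set. We assume that, for some $\Theta\ge4$, one of the
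following holds:
\begin{itemize}
\item[(T1)] $T=\Theta K^{-2}$;
\item[(T2)] $T<\Theta K^{-2}$, and $u$ has an initial datum with
$\|u_0\|_{H^1(\cO_6)}\le M$.
\end{itemize}
The dissipation in a thin tube at height $z$ is denoted by
\[
 \Gamma(z)\,=\,\int_0^T\!\!\int_{|x_h|<4r,\ |x_3-z|<4}|\nabla u|^2\dd x\dd t~.
\]

\begin{thm}\label{crit}
There exist a universal constant $C_1$, and positive numbers $\Theta_M$,
$\delta_M$, $\Omega_M$ depending only on $M$, such that $(T,0)$ is a
regular point in each of the following cases:

\noindent{\bf i)} $z_\pm=0$, $\Theta=4$, $\Omega\ge M^{C_1}$, and
$\Gamma(0)\le M^{-C_1}$;

\noindent{\bf ii)} $\Theta=\Theta_M$, $\Omega\ge\Omega_M$, and
$\Gamma(z_-)+\Gamma(z_+)\le\delta_M$;

\noindent{\bf iii)} $\Theta=\Theta_M$, $\Omega\ge\Omega_M$, and $u$ is
periodic in $x_3$ with period $z_+-z_-+5$.

\noindent If moreover $T\ge1/\Omega$, then $|u|\le\Omega^{3/5}$ in a
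backward cylinder at $(T,0)$.
\end{thm}

Until the end of the proof of this criterion, $X\lesssim Y$ means
$X\le M^CY$ for a universal constant $C$. No constant depends on $z_\pm$
or $\Theta$. We always assume that $T\le1$ and that $K$ exceeds a large
universal power of $M$. A quantity is {\em negligible}, or
$O(K^{-\infty})$, if it is bounded by $C_NK^{-N}$ for every $N$. We write
$L^2L^b$ and $L^\infty L^b$ for the mixed norms on $(0,T)\times\RR^3$, the
time variable coming first, and $L^2L^b(Q)$, $L^\infty L^b(Q)$ for their
restrictions to a cylinder $Q$.

\subsection{Reformulation of the problem}
\label{reform}

Let $\chi\in C_0^\infty(\cO_6)$ be equal to $1$ on $\cO_5$, with universal
bounds on its derivatives. Let $\cB=\curl(-\Delta)^{-1}$, so that
$\cB\curl$ is the Leray projector $\PP$. We put $\omega=\curl u$,
$f=(u\cdot\nabla)u$, and
\[
 U\,=\,\chi u~,\qquad V\,=\,\cB(\chi\omega)~,\qquad F\,=\,\div(U\otimes U)~.
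\]
The field $V$ is divergence-free, and
\begin{equation}\label{VU}
 V-U\,=\,\nabla(-\Delta)^{-1}(u\cdot\nabla\chi)-\cB(\nabla\chi\wedge u)~.
\end{equation}
The vorticity satisfies
$\partial_t\omega-\Delta\omega=\Omega\partial_3u-\curl f$. We multiply by
$\chi$, apply $\cB$, and use the identity
$\cB U=\cB V+\cB^2(\nabla\chi\wedge u)$. This gives an equation in the
whole space, in which the pressure does not appear:
\begin{equation}\label{Veq}
 \partial_tV\,=\,\cL V-\PP F+R_1+R_2~,\qquad \cL\,=\,\Delta+\Omega\partial_3\cB~,
\end{equation}
where
\begin{align*}
 R_1\,&=\,\PP(F-\chi f)+\cB(\nabla\chi\wedge f)~,\\
 R_2\,&=\,\Omega\partial_3\cB^2(\nabla\chi\wedge u)-\Omega\cB(u\,\partial_3\chi)
 -\cB[\Delta,\chi]\omega~.
\end{align*}
Note that $\partial_3\cB V=-\PP(e_3\wedge V)$. Each term of $V-U$, $R_1$
and $R_2$ is a homogeneous Fourier multiplier applied to a function that
vanishes in $\cO_5$.

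We denote a Fourier multiplier and its symbol by the same letter. Fix a
smooth even function $\varphi:\RR\to[0,1]$, equal to $1$ on $[-1,1]$ and to
$0$ outside $[-2,2]$. Wave numbers $k$ always belong to $2^\ZZ K$, and we
write
\[
 \lambda=k/K~,\quad P_{\le k}=\varphi(|\xi|/k)~,\quad P_{>k}=1-P_{\le k}~,
 \quad P_k=P_{\le k}-P_{\le k/2}~,
\]
as well as $U_k=P_kU$, $U_{\le k}=P_{\le k}U$, and so on. From \eqref{Mdef}
we get
\begin{equation}\label{basic1}
 \|U\|_{L^\infty L^2}+\|\nabla U\|_{L^2L^2}+\|\nabla V\|_{L^2L^2}
 +\|F\|_{L^2L^1}\,\lesssim\,1~,
\end{equation}
and, for $k\ge1/4$,
\begin{equation}\label{basic2}
 \|V_{>k}\|_{L^\infty L^2}+\|P_kR_1\|_{L^2L^1}\,\lesssim\,1~,\qquad
 \|P_kR_2\|_{L^2L^2}\,\lesssim\,\Omega k^{-2}+1~.
\end{equation}
In case (T2) we also have $\|V_{>k}(0)\|_{L^2}\lesssim k^{-1}$.

The frequency of an inertial wave is $\pm\Omega\xi_3/|\xi|$, so its
horizontal speed is $\Omega|\xi_3||\xi_h|/|\xi|^3$. We single out the
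{\em fast} waves, which have wave number near $K$ and move appreciably in
the horizontal directions, by means of the symbol
\[
 a_\epsilon(\xi)\,=\,\varphi\Bigl(\frac{\epsilon|\xi|}{K}\Bigr)\,
 (1-\varphi)\Bigl(\frac{|\xi|}{\epsilon K}\Bigr)\,
 (1-\varphi)\Bigl(\frac{|\xi_3|}{\epsilon|\xi|}\Bigr)\,
 (1-\varphi)\Bigl(\frac{|\xi_h|}{\epsilon|\xi|}\Bigr)~.
\]
We write $a=a_\epsilon$ and $\tilde a=a_{\epsilon/4}$. Then $a\tilde a=a$
and $a_{2\epsilon}(1-a)=0$, and the supports of $a$ and $1-\tilde a$ are at
distance at least $c\epsilon^2K$. The kernel of $a$ has $L^1$ norm at most
$C\epsilon^{-3}$. Indeed there are $O(\log(1/\epsilon))$ dyadic shells to
consider, and on each of them the rescaled symbol is $O(\epsilon^{-2})$ in
$H^2$. The unknowns that we shall estimate are
\begin{equation}\label{wdef}
 w^{(k)}\,=\,P_{>k}(1-a)V~.
\end{equation}
They are divergence-free, and $w^{(k)}=P_{>k}w^{(j)}$ if $j\le k/2$.

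All these multipliers act locally at scale $K^{-1/2}$, up to negligible
errors (Lemma~\ref{loclem}). We use two consequences repeatedly. First,
the contributions of $V-U$, $R_1$ and $R_2$ at wave numbers larger than
$c\epsilon K$ are negligible in $\cO_4$, with all their spatial
derivatives. Second, a bound for such a multiplier from $L^{b_1}(\RR^3)$ to
$L^{b_2}(\RR^3)$ gives the same bound on any set, provided that the norm of
the argument is taken on the $K^{-1/2}$-neighborhood of that set.

\subsection{Dispersive properties}
\label{disp}

We work with a fixed large Lebesgue exponent. Let
\[
 q\,=\,42~,\qquad s\,=\,\frac{21}{10}~,\qquad \beta\,=\,\frac{20}{21}~.
\]
Denoting conjugate exponents by a prime, we have
\[
 \frac1q+\frac1s=\frac12~,\qquad \frac1{q'}=\frac12+\frac1s~,\qquad
 \beta=\frac2s=1-\frac2q~,\qquad
 \frac1s=\frac{19}{20}\cdot\frac12+\frac1{20}\cdot\frac1q~.
\]
Let $S_k(t)=e^{t\cL}\PP P_k$. The next two lemmas are proved in
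Appendix~\ref{appB}.

\begin{lm}\label{strich}
Let $k\ge1$, and let $\vartheta$ be a measurable function on $\RR_+$ such
that $|\vartheta(t)|\le\exp(k^2t/8-\Omega t/k)$. Then, for
$b\in\{1,q',2\}$,
\begin{align}\label{str1}
 \|\vartheta S_k\,g_0\|_{L^2L^q}\,&\le\,C\lambda^{3/2}k^{-2/q}\|g_0\|_{L^2}~,\\
 \label{str2}
 \Bigl\|\int_0^t(\vartheta S_k)(t-t')g(t')\dd t'\Bigr\|_{L^2L^q}\,&\le\,
 C\lambda^3k^{-2/q-2/b'}\|g\|_{L^2L^b}~.
\end{align}
If $S_k$ is replaced by $aS_k$ or $\tilde aS_k$, the right-hand sides can
be multiplied by $\epsilon^{-C}k^{-1/q}$. The constant $C$ does not depend
on $\gamma$.
\end{lm}

\begin{lm}\label{speed}
Let $2^{10}\le\lambda\le4K^{1/8}$ and $0\le t\le\lambda^{1/4}k^{-2}$, and
let $n$ be a fixed homogeneous symbol, smooth away from the origin. The
kernel of $(1-a)S_k(t)n$ is bounded by $C_NK^{-N}(1+|x|)^{-N}$, for every
$N$, outside the cylinder
$\{|x_h|<\frac12r\lambda^{-1/2},~|x_3|<\frac12\lambda^{-1/2}\}$.
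\end{lm}

The case $b=1$ of \eqref{str2} is the important one, because the energy
alone controls the nonlinearity in $L^2L^1$. It gives the following a
priori estimates, which require no smallness.

\begin{prop}\label{twoD}
If $\gamma$ is a sufficiently small universal constant, then
\begin{align}\label{A}
 \|U_k\|_{L^2L^q}+\|V_k\|_{L^2L^q}\,&\lesssim\,k^{-2/q}(1+\lambda)^3~,
 &&k\ge1~,\\ \label{B}
 \|\tilde aU\|_{L^2L^b}+\|\tilde aV\|_{L^2L^b}\,&\lesssim\,
 \epsilon^{100}K^{-2/b}~, &&b\in\{s,q\}~.
\end{align}
\end{prop}

For comparison, the energy and Bernstein's inequality give the bound
$k^{1/2-3/q}$ in three dimensions, and $k^{-2/q}$ in two.

\medskip\noindent{\bf Proof.} Let $\nu=\Omega/k=k^2\lambda^{-3}$. Then
$1/\nu$ is the time a wave needs to cover a unit distance. We add $\nu V_k$
to both sides of the equation for $V_k$:
\[
 (\partial_t-\cL+\nu)V_k\,=\,P_k(R_1-\PP F)+P_k(R_2+\nu V)~.
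\]
By \eqref{basic1} and \eqref{basic2}, at wave numbers comparable to $k$ the
first source is $\lesssim1$ in $L^2L^1$, the second is
$\lesssim k\lambda^{-3}+1$ in $L^2L^2$, and the initial value is
$\lesssim1$ in $L^2$. Lemma~\ref{strich} with $\vartheta(t)=e^{-\nu t}$
yields
\[
 k^{2/q}\|V_k\|_{L^2L^q}\,\lesssim\,\lambda^{3/2}+\lambda^3
 +\lambda^3k^{-1}(k\lambda^{-3}+1)\,\lesssim\,(1+\lambda)^3~.
\]
By \eqref{VU} and Bernstein's inequality,
$\|U_k-V_k\|_{L^2L^q}\lesssim k^{-1/2-3/q}$. This proves \eqref{A}.

We repeat the argument with $\tilde aS_k$, and sum over the relevant range
$\epsilon/8\le\lambda\le16/\epsilon$. We find that $\tilde aU$ and
$\tilde aV$ are $\lesssim\epsilon^{-C}K^{-3/q}$ in $L^2L^q$. They are also
$\lesssim(\epsilon K)^{-1}$ in $L^2L^2$, hence
$\lesssim\epsilon^{-C}K^{-\beta-1/840}$ in $L^2L^s$ by interpolation. Since
$\epsilon=K^{-6\gamma}$, we can fix $\gamma$ so that
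$\epsilon^{-C-100}\le K^{1/840}$, where $C$ is at least as large as the
constant in Lemma~\ref{strich}. This gives \eqref{B}. \fin

\medskip
With this choice of $\gamma$, Lemma~\ref{strich} also holds for $(1-a)S_k$.
Moreover \eqref{A} holds for $(1-a)U$, in view of \eqref{B}. By
interpolation, if $W=U$ or $W=(1-a)U$ and if $Q$ is any cylinder,
\begin{equation}\label{interp}
 \|W_k\|_{L^2L^s(Q)}\,\lesssim\,k^{-\beta}(1+\lambda)^{3/20}
 \bigl(k\|W_k\|_{L^2L^2(Q)}\bigr)^{19/20}~,\qquad k\ge1~.
\end{equation}
Summing \eqref{A} and \eqref{interp}, and using Bernstein's inequality for
wave numbers less than $1$, we obtain
\begin{equation}\label{glob}
 \|\nabla U_{\le k}\|_{L^2L^q}\,\lesssim\,k^\beta(1+\lambda)^3~,\qquad
 \|U_{>k}\|_{L^2L^s}\,\lesssim\,k^{-\beta}(1+\lambda)^{3/20}~,\qquad k\ge1~.
\end{equation}

\subsection{Energy estimates}
\label{energy}

Fix $k$ with $r\le\lambda\le K^{1/8}$. Let
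$\phi:[0,T]\times\RR^3\to[0,1]$ be smooth, with
$|\nabla^j\phi|\le C_jK^{j/4}$ for all $j$. In case (T1) we assume that
$\phi$ vanishes near $t=0$. Let $Q\subset(0,T)\times\cO_{7/2}$ be a
cylinder which contains all points $(t,x)$ with $0<t<T$ and
$\dist(x,\supp\phi(t,\cdot))\le K^{-1/4}$. We set
\begin{align*}
 \cE\,&=\,\|w^{(k/16)}\|_{L^\infty L^2(Q)}~, &
 \cD\,&=\,\|\nabla w^{(k/16)}\|_{L^2L^2(Q)}~,\\
 \cG\,&=\,\|\nabla U_{\le4k}\|_{L^2L^q(Q)}~, &
 \cH\,&=\,\|U_{>k/16}\|_{L^2L^s(Q)}~.
\end{align*}
Note that $\cE+\cD\lesssim1$.

\begin{prop}\label{flux}
Let $w=w^{(k)}$ and $A=\cB w$. Then
\begin{equation}\label{fluxineq}
 \|\phi^{1/2}w\|_{L^\infty L^2}^2+\|\phi^{1/2}\nabla w\|_{L^2L^2}^2
 \,\lesssim\,\cV+\kappa\cD^2+\cG\cH\cE+\cR_k~,
\end{equation}
where $\cR_k=\epsilon^{50}$ if $\lambda\le16/\epsilon$, $\cR_k=K^{-2}$
otherwise, and
\begin{align*}
 \cV\,&=\,\Omega\int_0^T\Bigl|\int_{\RR^3}A_3w_3\,\partial_3\phi\dd x\Bigr|\dd t~,\\
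 \kappa\,&=\,k^{-2}\|\partial_t\phi\|_{L^\infty}
 +\epsilon(\lambda^{-3}+\lambda^{-2})\|\nabla_h\phi\|_{L^\infty}+K^{-1/8}~.
\end{align*}
Moreover, if $Q^*$ is the spatial $K^{-1/4}$-neighborhood of
$\supp\partial_3\phi$, then
\begin{equation}\label{Vbound}
 \cV\,\lesssim\,\lambda^{-3}\|\partial_3\phi\|_{L^\infty}
 \|\nabla w^{(k/16)}\|_{L^2(Q^*)}^2+O(K^{-\infty})~.
\end{equation}
\end{prop}

Here $\cV$ is the energy carried through the ends of the cylinder, and
$\cG\cH\cE$ is the nonlinear transfer across wave number $k$. The factor
$\epsilon$ in $\kappa$ is what allows us to work in thin tubes.

\medskip\noindent{\bf Proof.} Negligible terms are absorbed by $\cR_k$, and
we omit them. Except when we invoke the global bounds \eqref{B} and
\eqref{glob}, norms are taken on spatial neighborhoods of $\supp\phi$ of
size $CK^{-1/2}$, which are contained in $Q$.

\smallskip\noindent{\bf i)} {\em The local energy inequality.} Let
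$m=P_{>k}(1-a)$. By \eqref{Veq},
\[
 \partial_tw-\Delta w+\Omega e_3\wedge w+\nabla\pi\,=\,-mF+g~,
\]
where $g=m(R_1+R_2)$ is negligible in $\cO_4$ and
\[
 \pi\,=\,\pi_1+\pi_2~,\qquad \pi_1\,=\,-\Omega A_3~,\qquad
 \pi_2\,=\,m(-\Delta)^{-1}\div F~.
\]
In $\cO_4$ consider $v=u-w=(1-m)U-m(V-U)$. Since the symbol $1-m$ has
compact support, all spatial derivatives of $v$ are bounded. Furthermore,
\[
 \partial_tv-\Delta v+\Omega e_3\wedge v+\nabla(p-\pi)\,=\,-(1-m)F-g~.
\]
Taking the divergence, we see that $\Delta(p-\pi)$ is smooth in $x$. Hence
$p-\pi$ and $\partial_tv$ belong locally to $L^{3/2}_tC^\infty_x$; no bound
on them will be used. The usual balance laws for $|v|^2$ and $u\cdot v$ are
therefore valid. Combining them with \eqref{LEI}, we obtain
\begin{equation}\label{LEIw}
 (\partial_t-\Delta)|w|^2+2|\nabla w|^2+\div(|w|^2u+2\pi w)\,\le\,
 2w\cdot\bigl((1-m)F-(u\cdot\nabla)v+g\bigr)~.
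\end{equation}
We multiply by $\phi$ and integrate over $(0,t)\times\RR^3$. The initial
term vanishes in case (T1), and is $\lesssim k^{-2}\le\cR_k$ in case (T2).

We shall use the decomposition $U=l+h$, where $l=U_{\le k/8}$ and
$h=U_{>k/8}$. The spectrum of $l\otimes l$ lies in $\{|\xi|\le k/2\}$, and
in $\cO_4$ we have
\begin{equation}\label{hdec}
 h\,=\,w^{(k/8)}+P_{>k/8}\,aU~.
\end{equation}
The last term vanishes if $\lambda>16/\epsilon$.

\smallskip\noindent{\bf ii)} {\em Terms containing derivatives of $\phi$.}
The fields $w$, $w^{(k/8)}$ and $A$ are obtained by applying multipliers to
$\nabla w^{(k/16)}$. Thus
\begin{equation}\label{sob}
 \|A\|_{L^2L^2}\lesssim k^{-2}\cD~,\quad
 \|\nabla A\|_{L^2L^2}\lesssim k^{-1}\cD~,\quad
 \|w\|_{L^2L^b}+\|w^{(k/8)}\|_{L^2L^b}\lesssim k^{\frac12-\frac3b}\cD~,
\end{equation}
for $2\le b\le6$. The same bounds near $\supp\partial_3\phi$ give
\eqref{Vbound}. The integrals of $|w|^2\partial_t\phi$, $|w|^2\Delta\phi$
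and $|w|^2u\cdot\nabla\phi$ are together
\[
 \lesssim\,\bigl(k^{-2}\|\partial_t\phi\|_{L^\infty}+k^{-2}K^{1/2}
 +k^{-1/2}K^{1/4}\bigr)\cD^2\,\lesssim\,\kappa\cD^2~.
\]
In $\pi_2$ we may replace $U\otimes U$ by $h\otimes U+l\otimes h$. The
Calder\'on-Zygmund theorem and \eqref{hdec} then give
\[
 \|\pi_2\|_{L^2L^{3/2}}\,\lesssim\,\epsilon^{-3}\|h\|_{L^2L^6}\,\lesssim\,
 \epsilon^{-3}\bigl(\cD+\one_{\lambda\le16/\epsilon}\bigr)~.
\]
We use \eqref{sob} with $b=3$ and the inequalities
$\epsilon^{-3}k^{-1/2}K^{1/4}\le K^{-1/8}\le\epsilon^{50}$. They show that
the integral of $\pi_2w\cdot\nabla\phi$ is $\lesssim\kappa\cD^2+\cR_k$.

The vertical part of $\pi_1w\cdot\nabla\phi$ contributes $\cV$. For the
horizontal part we write $w=\curl A$. As
$\int A_3(\partial_2A_3\,\partial_1\phi-\partial_1A_3\,\partial_2\phi)\dd x=0$,
we have
\begin{equation}\label{horiz}
 \int A_3\,w_h\cdot\nabla_h\phi\dd x\,=\,\int A_3\bigl(\partial_3A_1\,
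 \partial_2\phi-\partial_3A_2\,\partial_1\phi\bigr)\dd x~.
\end{equation}
Now $A_3=n\nabla w^{(k/16)}$, where the symbol $n$ is supported in
$\{|\xi|\ge k\}$ and $|n|\le C|\xi_h||\xi|^{-3}$. Let
$\psi=\varphi(|\xi_3|/(4\epsilon|\xi|))$. Since $a_{2\epsilon}A_3=0$, we
can write
\[
 A_3\,=\,A'+A''~,\qquad A'\,=\,\psi A_3~,\qquad
 A''\,=\,(1-\psi)(1-a_{2\epsilon})A_3~.
\]
On the support of $(1-\psi)(1-a_{2\epsilon})n$, either
$|\xi_h|\le4\epsilon|\xi|$ or $|\xi|\ge K/(2\epsilon)$. By Plancherel's
theorem,
\[
 \|A''\|_{L^2L^2}\lesssim\epsilon(1+\lambda)k^{-2}\cD~,\quad
 \|\partial_3A'\|_{L^2L^2}\lesssim\epsilon k^{-1}\cD~,\quad
 \|A'\|_{L^2L^2}\lesssim k^{-2}\cD~.
\]
In the part of \eqref{horiz} containing $A'$ we integrate by parts in
$x_3$. After multiplication by $\Omega$ and integration in time,
\eqref{horiz} is therefore
\[
 \lesssim\,\Omega\bigl(\epsilon(1+\lambda)k^{-3}\|\nabla_h\phi\|_{L^\infty}
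 +k^{-4}K^{1/2}\bigr)\cD^2\,\lesssim\,\kappa\cD^2~.
\]

\smallskip\noindent{\bf iii)} {\em The fast waves.} Write $1-m=P+P'$, where
$P=P_{\le k}$ and $P'=P_{>k}a$. The right-hand side of \eqref{LEIw} is the
scalar product of $2w$ with
\begin{equation}\label{twocomm}
 \bigl(PF-(U\cdot\nabla)PU\bigr)+\bigl(P'F-(U\cdot\nabla)P'U\bigr)~.
\end{equation}
The second bracket vanishes unless $\lambda\le16/\epsilon$. In that range
\eqref{glob} gives
\begin{equation}\label{crude}
 \cH+\|h\|_{L^2L^s}+\|w\|_{L^2L^s(Q)}\,\lesssim\,\epsilon^{-4}K^{-\beta}~,
 \qquad \cG\,\lesssim\,\epsilon^{-4}K^\beta~.
\end{equation}
By Lemma~\ref{loclem}~ii) we have $P'(\phi w)=P'(\phi\,m\tilde aV)$. Hence,
by \eqref{B},
\[
 \|\nabla P'U\|_{L^2L^q}+\|\nabla P'(\phi w)\|_{L^2L^q}\,\lesssim\,
 \epsilon^{93}K^\beta~.
\]
On the other hand
$\int\phi w\cdot P'F\dd x=-\int(h\otimes U+l\otimes h):\nabla P'(\phi w)\dd x$.
We apply H\"older's inequality with one factor in each of the spaces
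$L^\infty L^2$, $L^2L^s$, $L^2L^q$. Both terms of the second bracket then
contribute $\lesssim\epsilon^{89}\le\cR_k$.

\smallskip\noindent{\bf iv)} {\em The transfer across wave number $k$.} The
first bracket in \eqref{twocomm} is $\cC(U,U)$, where
\[
 \cC(X,Y)\,=\,\sum_{i=1}^3P\partial_i(X_iY)-(X\cdot\nabla)PY~.
\]
In $\cO_4$ the function $\div l=-\div h$ is negligible. Thus
$\cC(l,l)=l\div l$ is negligible, and
$\cC(h,l)=(P-1)\bigl((h\cdot\nabla)l\bigr)$. If $\Phi$ is the kernel of
$P$, then
\[
 \cC(l,h)(x)\,=\,\int\nabla\Phi(y)\cdot\bigl(l(x-y)-l(x)\bigr)\,h(x-y)\dd y~,
\]
and $\int|y||\nabla\Phi(y)|\dd y\le C$. We also have
$\|\nabla l\|_{L^2L^q}+\|\nabla Ph\|_{L^2L^q}\lesssim\cG$ and
$\|h\|_{L^2L^s}\lesssim\cH$. It follows that
\[
 \|\cC(h,l)\|_{L^1L^2}+\|\cC(l,h)\|_{L^1L^2}+\|(h\cdot\nabla)Ph\|_{L^1L^2}
 \,\lesssim\,\cG\cH~.
\]
As $\|w\|_{L^\infty L^2}\lesssim\cE$, these three terms contribute
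$\lesssim\cG\cH\cE$.

It remains to bound the integral of $h\otimes h:\nabla P(\phi w)$. The
function $\nabla P(\phi w)$ is negligible at distance larger than
$K^{-1/2}$ from $\supp\phi$. By Lemma~\ref{loclem}~ii) we may replace $w$
in it by $P_{\le4k}w$, which in $\cO_4$ equals
$P_{>k}U_{\le4k}-P_{\le4k}P'U$. Using \eqref{B}, and inserting
\eqref{hdec} in one of the two factors $h$, we get
\begin{align*}
 \|\nabla P(\phi w)\|_{L^2L^q}\,&\lesssim\,
 \cG+\epsilon^{96}K^\beta\one_{\lambda\le16/\epsilon}~,\\
 \|h\otimes h\|_{L^2L^{q'}}\,&\lesssim\,
 \cE\cH+\epsilon^{97}K^{-\beta}\one_{\lambda\le16/\epsilon}~.
\end{align*}
By \eqref{crude}, the product is $\lesssim\cG\cH\cE+\cR_k$. \fin

\section{Regularity in the bulk}
\label{bulk}

We shall estimate $w^{(k)}$ on a decreasing family of thin tubes. For
$k\ge K$ let $\rho_k=\frac12(1+\lambda^{-1/2})$, and define
\begin{align*}
 Q_k\,&=\,\bigl\{\max(0,T-\rho_kK^{-2})<t<T\,,~|x_h|<\rho_kr\,,~
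 |x_3|<\rho_k\bigr\}~,\\
 E_k\,&=\,\|w^{(k)}\|_{L^\infty L^2(Q_k)}+\|\nabla w^{(k)}\|_{L^2L^2(Q_k)}~.
\end{align*}
If $\lambda\le4K^{1/8}$, the spatial gap between $Q_{2k}$ and the
complement of $Q_k$ is at least $cr\lambda^{-1/2}\ge K^{-1/8}$.

\subsection{Decay beyond the Stewartson scale}

\begin{prop}\label{decay}
There exists a universal constant $C_2$ such that, if $E_K\le M^{-C_2}$,
then
\begin{equation}\label{ind}
 E_k\,\le\,\lambda^{-7}\qquad\hbox{for}\quad K\le k\le K^{9/8}~.
\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $\Lambda\ge2^{10}$ be a universal power of $M$,
to be chosen at the end. For $k\ge2K$ we have $w^{(k)}=P_{>k}w^{(K)}$, so
$E_k\lesssim E_K+O(K^{-\infty})$. Hence \eqref{ind} holds for
$\lambda\le\Lambda$ if $C_2$ is large enough. We now take
$\Lambda<\lambda\le K^{1/8}$, and we assume \eqref{ind} for all wave
numbers in $[K,k)$. The implicit constants below do not depend on
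$\Lambda$ or $C_2$. For a wave number $j$ we write $\mu=j/K$.

\smallskip\noindent{\bf i)} We first claim that
\begin{equation}\label{Hb}
 \|U_{>j/16}\|_{L^2L^s(Q_{j/32})}\,\lesssim\,j^{-\beta}\mu^{-13/2}~,
 \qquad 64K\le j\le4k~.
\end{equation}
Let $W=(1-a)U$. For $i\ge j/8$, the function $iW_i$ differs from
$iP_iw^{(j/64)}$ by a term that is negligible in $\cO_4$, uniformly in $i$.
Therefore
\[
 i\|W_i\|_{L^2L^2(Q_{j/32})}\,\lesssim\,E_{j/64}+O(K^{-\infty})
 \,\lesssim\,\mu^{-7}~.
\]
We insert this in \eqref{interp} and sum over $i\ge j/8$. Since
$\frac3{20}-7\cdot\frac{19}{20}=-\frac{13}2$, we obtain \eqref{Hb} for $W$.
The remaining part $P_{>j/16}\,aU$ vanishes unless $\mu\le32/\epsilon$. In
that case it is $\lesssim\epsilon^{97}K^{-\beta}$ by \eqref{B}, which is
smaller than required.

\smallskip\noindent{\bf ii)} Next we improve \eqref{A} inside the tube:
\begin{equation}\label{Gb}
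 \|U_j\|_{L^2L^q(Q_{j/8})}\,\lesssim\,j^{-2/q}\mu^{-2}~,\qquad
 2^{10}K\le j\le4k~.
\end{equation}
We may replace $U$ by $V$, and $aV_j$ is handled by \eqref{B} as above. Let
$\Sigma(t)=(1-a)S_j(t)$. By \eqref{Veq},
\[
 (1-a)V_j(t)\,=\,\Sigma(t)V(0)+\int_0^t\Sigma(t-t')(R_1+R_2-F)(t')\dd t'~.
\]
Put $\tau=\mu^{1/4}j^{-2}=\mu^{-7/4}K^{-2}$. Because $\Omega/j\le j^2/16$,
the three weights
\[
 \vartheta\,=\,1~,\qquad \vartheta\,=\,\one_{t\le\tau}~,\qquad
 \vartheta\,=\,\exp(\mu^{1/4}/16)\,\one_{t>\tau}
\]
are allowed in Lemma~\ref{strich}. By \eqref{basic1} and \eqref{basic2},
the part $t-t'>\tau$ of the integral is then
$\lesssim j^{-2/q}\mu^3\exp(-\mu^{1/4}/16)$ in $L^2L^q$. In case (T1) the
same bound holds for $\Sigma(t)V(0)$, since $t>\tau$ on $Q_{j/8}$. In case
(T2) that term is $\lesssim j^{-2/q}\mu^{3/2}j^{-1}$. All these
contributions are compatible with \eqref{Gb}.

Consider now the part $t-t'\le\tau$. There we may replace $F$ by $\div G$,
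where
\[
 G\,=\,U\otimes U-U_{\le j/16}\otimes U_{\le j/16}~,
\]
because $P_j$ annihilates the last product. We have
$\rho_{j/16}-\rho_{j/8}\ge\frac12\mu^{-1/2}$ and
$\tau\le\frac12\mu^{-1/2}K^{-2}$. By Lemma~\ref{speed}, the contributions
on $Q_{j/8}$ of $R_1$, of $R_2$, and of the values of $G$ outside
$Q_{j/16}$ are negligible. On the other hand, \eqref{Hb} gives
$\|G\|_{L^2L^{q'}(Q_{j/16})}\lesssim j^{-\beta}\mu^{-13/2}$. By
\eqref{str2} with $b=q'$, what is left is
\[
 \lesssim\,\mu^3j^{-4/q}\cdot j\cdot j^{-\beta}\mu^{-13/2}\,=\,
 j^{-2/q}\mu^{-7/2}~.
\]
This proves \eqref{Gb}.

\smallskip\noindent{\bf iii)} We apply Proposition~\ref{flux} with
$Q=Q_{k/2}$ and with a cut-off $\phi$ equal to $1$ on $Q_k$, such that
\[
 K^{-2}|\partial_t\phi|+r|\nabla_h\phi|+|\partial_3\phi|\,\le\,C\lambda^{1/2}~.
\]
The induction hypothesis gives $\cE+\cD\le E_{k/16}\lesssim\lambda^{-7}$.
We have $\kappa\lesssim\lambda^{-3/2}+K^{-1/8}\lesssim\lambda^{-1}$, and
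$\cV\lesssim\lambda^{-5/2}\lambda^{-14}$ by \eqref{Vbound}. In both cases
of its definition, $\cR_k\lesssim\lambda^{-16}$. From \eqref{Hb} we get
$\cH\lesssim k^{-\beta}\lambda^{-13/2}$. Finally, using \eqref{glob} up to
wave number $2^{10}K$ and \eqref{Gb} beyond,
\[
 \cG\,\lesssim\,K^\beta+\sum_{2^{10}K<j\le4k}j^\beta\mu^{-2}\,\lesssim\,K^\beta~.
\]
Thus \eqref{fluxineq} becomes
\[
 E_k^2\,\lesssim\,\lambda^{-15}+\lambda^{-\beta-13/2-7}\,\lesssim\,
 \lambda^{-14-1/3}~.
\]
If $\Lambda$ is a large enough power of $M$, this implies
$E_k\le\lambda^{-7}$. \fin

\subsection{Smallness at the Stewartson scale}

\begin{lm}\label{start}
The constants in Theorem~\ref{crit} can be chosen so that
$E_K\le M^{-C_2}$ in each of the three cases.
\end{lm}

\noindent{\bf Proof.} We use Proposition~\ref{flux} with
\[
 Q\,=\,(0,T)\times\bigl\{|x_h|<\tfrac72r\,,~z_--\tfrac72<x_3<z_++\tfrac72\bigr\}~,
 \qquad \phi\,=\,\phi_0(t)\,\phi_1(x_h/r)\,\phi_2(x_3)~.
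\]
Here $\phi_1$ equals $1$ on the disk of radius $2$ and is supported in the
disk of radius $3$. The function $\phi_2$ is the indicator of
$[z_--\frac52,z_++\frac52]$, convolved with a fixed mollifier supported in
$[-\frac12,\frac12]$. In case (T2) we take $\phi_0=1$. In case (T1),
$\phi_0$ vanishes near $0$, equals $1$ for $t\ge T/2$, and satisfies
$|\phi_0'|\le CK^2/\Theta$. For $r\le\lambda\le1$, the left-hand side of
\eqref{fluxineq} controls $E_K^2$ up to a negligible term, and
$\cG\lesssim k^\beta$ by \eqref{glob}. Hence
\begin{equation}\label{startineq}
 E_K^2\,\lesssim\,\cV+\bigl(\lambda^{-2}\Theta^{-1}+r\lambda^{-3}\bigr)\cD^2
 +k^\beta\cH+\epsilon^{50}~.
\end{equation}

In case i) we take $k=K$. Up to negligible terms we have
$\cV+\cD^2\lesssim\Gamma(0)$, and
$j\|U_j\|_{L^2L^2(Q)}\lesssim\Gamma(0)^{1/2}$ uniformly for $j\ge K/8$. By
\eqref{interp} and \eqref{startineq},
$E_K^2\lesssim\Gamma(0)^{19/40}+\epsilon^{50}$. It suffices to take $C_1$
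large.

In cases ii) and iii) the dissipation in the tube need not be small, and we
look for a wave number at which the transfer is weak. Let
$d_j=j\|U_j\|_{L^2L^2}$, so that $\sum d_j^2\lesssim1$. For
$r\le\lambda\le1$, estimate \eqref{interp} gives
\[
 k^\beta\cH\,\lesssim\,c_k~,\qquad\hbox{where}\quad
 c_k\,=\,\sum_{j\ge k/8}(k/j)^{1/2}d_j^{19/20}~.
\]
By Young's inequality, $\sum_kc_k^{40/19}\lesssim1$. Given an integer
$N\ge1$ with $2^{-N}\ge r$, we can thus find $k\in[2^{-N}K,K/2]$ such that
$c_k\lesssim N^{-19/40}$. For this wave number,
\[
 E_K^2\,\lesssim\,\cV+4^N\Theta^{-1}+8^Nr+N^{-19/40}~.
\]
In case ii), \eqref{Vbound} gives $\cV\lesssim8^N\delta_M+O(K^{-\infty})$.
In case iii), $\phi_2'$ is supported in two intervals which differ by one
period, and it takes opposite values on them. By Lemma~\ref{loclem}~i), the
fields $w$ and $A$ take the same values on the two corresponding regions,
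up to negligible errors. So $\cV$ is negligible. We conclude by choosing
first $N$, then $\Theta_M$ and $\delta_M$, and finally $\Omega_M$. \fin

\subsection{Proof of the local criterion}

We use the following two facts about suitable weak solutions of the
ordinary Navier-Stokes equations. They are special cases of
\cite[Theorems 1.4 and 1.6]{kwon}, and the first one goes back to
\cite{wolf}. We write $B_\rho=B(0,\rho)$.

\begin{prop}\label{epsreg}
There exist universal constants $\epsilon_*,c_*\in(0,1)$ and $C_*>0$ such
that the following holds for suitable weak solutions $v$ of \eqref{NSC}
with $\Omega=0$.

\noindent{\bf i)} If $v$ is defined in $Z=(-4,0)\times B_2$ and
$\|v\|_{L^3(Z)}\le\epsilon_*$, then
$|v|\le C_*(1+\|v\|_{L^\infty L^1(Z)})$ almost everywhere in
$(-\frac14,0)\times B_{1/2}$.

\noindent{\bf ii)} Assume that $v$ is defined in $Z=(0,T')\times B_2$ with
$T'\le c_*$, that $\|v\|_{L^3(Z)}\le1$, and that $v(t)\to v_0$ in
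$L^2(B_2)$ as $t\to0$, where $\|v_0\|_{L^3(B_2)}\le\epsilon_*$. Then $v$ is
regular in $(0,T']\times B_{1/2}$.
\end{prop}

\noindent{\bf Proof of Theorem~\ref{crit}.} Let $k$ be the largest wave
number not exceeding $K^{9/8}$. Then $P_{>k}a=0$, so that
$u-w^{(k)}=U_{\le k}+O(K^{-\infty})$ in $\cO_4$. Lemma~\ref{start},
Proposition~\ref{decay} and Bernstein's inequality give
\begin{equation}\label{final}
 E_k\,\lesssim\,K^{-7/8}~,\qquad
 \|u-w^{(k)}\|_{L^\infty(Q_k)}\,\lesssim\,K^{27/16}~.
\end{equation}
We return to the inertial frame. If $\mathsf R(t)$ is the rotation of angle
$\Omega t/2$ about the vertical axis, the field
\[
 v(t,x)\,=\,\mathsf R(t)\,u\bigl(t,\mathsf R(t)^{-1}x\bigr)
 +\tfrac12\Omega\,e_3\wedge x
\]
is a suitable weak solution of \eqref{NSC} with $\Omega=0$. Let
$\rho_0=K^{-55/32}$ and $\frac12c_*^{1/2}\rho_0\le\rho\le\rho_0$. The
cylinder $(\max(0,T-4\rho^2),T)\times B_{2\rho}$ is contained in $Q_k$. We
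bring it to unit size by the scaling $v\mapsto\rho\,v(\rho^2t,\rho x)$. By
\eqref{final}, the rescaled field is the sum of a term whose energy norm is
\[
 \lesssim\,\rho^{-1/2}K^{-7/8}\,\lesssim\,K^{-1/64}~,
\]
and of a term whose $L^\infty$ norm is
\[
 \lesssim\,\rho K^{27/16}+\Omega\rho^2\,\lesssim\,K^{-1/32}~.
\]
Its norms in $L^3$ and in $L^\infty L^1$ are therefore less than
$\epsilon_*$.

If $T>c_*\rho_0^2$, we apply Proposition~\ref{epsreg}~i) with
$\rho=\min(\rho_0,\frac12T^{1/2})$. It gives
$|u|\le C/\rho\le\Omega^{3/5}$ in a backward cylinder at $(T,0)$. This
covers case (T1), and all cases with $T\ge1/\Omega$. If
$T\le c_*\rho_0^2$, we are in case (T2), and we apply
Proposition~\ref{epsreg}~ii) with $\rho=\rho_0$. This is allowed because
$u_0\in L^6$, so that the rescaled datum is
$\lesssim\rho^{1/2}+\Omega\rho^2$ in $L^3(B_2)$. \fin

\subsection{Determination of the exceptional columns}

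For $0<\ell\le1$, the field $\ell\,u(t_0+\ell^2t,x_0+\ell x)$ solves
\eqref{NSC} with rotation speed $\Omega_\ell=\ell^2\Omega$. It satisfies
\eqref{Mdef} with $M_\ell=\ell^{-1/2}M$, and its dissipation is that of $u$
divided by $\ell$. If $t_0=0$ and $\|u_0\|_{H^1}\le M$, its initial datum
has $H^1$ norm at most $M_\ell$.

\medskip\noindent{\bf Proof of Theorem~\ref{main}.} Let $\ell=1/(10M)$ and
\[
 \tau\,=\,4\ell^2\Omega_\ell^{-2/3}\,\le\,4\Omega^{-2/3}~,\qquad
 \varrho\,=\,4\ell\,\Omega_\ell^{-\gamma}\,\le\,\tfrac12\Omega^{-\gamma}~.
\]
For $t\in(0,T_0)$ and $y\in\RR^2$ consider the set
\[
 Z(t,y)\,=\,\bigl\{(t',x)\in(0,T_0)\times\DD\,\big|\,t-\tau<t'<t\,,~
 |x_h-y|<\varrho\bigr\}~.
\]
We call it {\em bad} if the integral of $|\nabla u|^2$ over it exceeds
$\ell M_\ell^{-C_1}$. By \eqref{Mdef}, a disjoint family of bad sets has at
most $M^2\ell^{-1}M_\ell^{C_1}$ members. We choose $C_0$ so that this
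number is at most $M^{C_0}$, and so that $\Omega\ge M^{C_0}$ implies
$\Omega_\ell\ge M_\ell^{C_1}$. Let $Z(t_j,y_j)$ be a maximal disjoint
family of bad sets. Any bad set $Z(t,y)$ meets one of them, and then
$|t-t_j|<\tau$ and $|y-y_j|<2\varrho$.

Now let $(t,x)$ lie outside the columns \eqref{columns}, with
$\dist(x,\partial\DD)\ge1/M$. Then $Z(t,x_h)$ is not bad. We rescale with
$x_0=x$ and $t_0=\max(0,t-\tau)$, and we take $z_\pm=0$. The rescaled
domain contains $\cO_6$. Assumption (T1) holds if $t\ge\tau$, and (T2)
holds if $t<\tau$ and $\|u_0\|_{H^1}\le M$. Since
$\Gamma(0)\le M_\ell^{-C_1}$, case i) of Theorem~\ref{crit} shows that
$(t,x)$ is regular. \fin

\medskip\noindent{\bf Proof of Theorem~\ref{main2}.} Let $|x_h|\le1/2$. We
rescale around $x$ as above, choosing $t_0$ so that (T1) or (T2) holds with
the value of $\Theta$ given by Theorem~\ref{crit}.

If $Y=\RR$ we take $\ell=1/16$. The total dissipation is finite, so
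$\Gamma(z)\to0$ as $|z|\to\infty$. Case ii) of Theorem~\ref{crit} applies
once $|z_\pm|$ are large enough, and its constants do not depend on
$z_\pm$.

If $Y=\RR/h\ZZ$ we lift $u$ to a periodic field, and we take
$\ell=\min(1/16,h/5)$, $z_-=0$ and $z_+=h/\ell-5$. The set $\cO_6$ is
covered by three periods, so the energy bound holds there with $2M_\ell$.
Case iii) of Theorem~\ref{crit} applies. \fin

\appendix
\section{Appendix: Localization of Fourier multipliers}
\label{appA}

We call a smooth, possibly matrix-valued, symbol $m$ {\em admissible} if
\[
 |\partial^\alpha m(\xi)|\,\le\,C_\alpha(K+|\xi|)^{10-\frac34|\alpha|}
 \qquad\hbox{for all }\alpha~,
\]
with universal constants $C_\alpha$. The symbols that we localize in the
text are polynomial for $|\xi|\le c\epsilon K$. Outside that ball, each
derivative gains at least a factor
$\epsilon|\xi|\ge c(K+|\xi|)^{3/4}$, because $\epsilon^2\ge K^{-1/4}$. They
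are therefore admissible, uniformly in the wave numbers involved.

\begin{lm}\label{loclem}
{\bf i)} Let $m$ be admissible, let $1\le b_1\le b_2\le\infty$, and let
$S^+$ be the $K^{-1/2}$-neighborhood of a set $S\subset\RR^3$. If $g=0$ on
$S^+$, then
$\|\partial^\alpha mg\|_{L^{b_2}(S)}\le O(K^{-\infty})\|g\|_{L^{b_1}}$ for
every $\alpha$. Consequently, if $m$ is bounded from $L^{b_1}$ to
$L^{b_2}$, then for any $g$,
\[
 \|mg\|_{L^{b_2}(S)}\,\le\,\|m\|_{L^{b_1}\to L^{b_2}}\|g\|_{L^{b_1}(S^+)}
 +O(K^{-\infty})\|g\|_{L^{b_1}(\RR^3)}~.
\]
{\bf ii)} Let $m_1$, $m_2$ be symbols bounded by $K^{10}$, whose supports
are at distance at least $K^{1/2}$, with $m_1$ supported in
$\{|\xi|\le K^2\}$. If $|\nabla^j\phi|\le C_jK^{j/4}$ for all $j$, the map
$g\mapsto m_1(\phi\,m_2g)$ has negligible norm from $L^2$ to $L^b$, for
$2\le b\le\infty$.
\end{lm}

\noindent{\bf Proof.} i) Let $\check m$ be the kernel of $m$. For large
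$N$, integration by parts gives
$|x|^N|\partial^\alpha\check m(x)|\le C_{\alpha,N}K^{13+|\alpha|-3N/4}$.
The restriction of $\partial^\alpha\check m$ to $\{|x|\ge K^{-1/2}\}$ is
thus negligible in $L^1\cap L^\infty$, and the first claim follows from
Young's inequality. For the second one, split
$g=\one_{S^+}g+(1-\one_{S^+})g$.

ii) Write $\phi=\phi^\flat+\phi^\sharp$, where $\phi^\flat$ is obtained
from $\phi$ by applying the multiplier $\varphi(4|\xi|/K^{1/2})$. Then
$m_1(\phi^\flat m_2g)=0$ by the assumption on the supports, and
$\|\phi^\sharp\|_{L^\infty}\le C_jK^{-j/2}K^{j/4}$ for all $j$. We conclude
by Bernstein's inequality. \fin

\section{Appendix: Dispersive estimates}
\label{appB}

Let $\Pi_\pm(\xi)$ be the spectral projectors of the Hermitian matrix
$i|\xi|^{-1}\xi\wedge\cdot$ for the eigenvalues $\pm1$. They are smooth away
from the origin and homogeneous of degree zero, and
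\[
 S_k(t)\,=\,\sum_\pm e^{-t|\xi|^2\pm it\Omega\Psi(\xi)}\,\Pi_\pm P_k~,
 \qquad \Psi(\xi)\,=\,\xi_3/|\xi|~.
\]
We start from the following bound \cite{klt,flx}. If $\zeta$ is a fixed
smooth function supported in $\{\frac14\le|\xi|\le4\}$, the inverse Fourier
transform $G_\tau$ of $e^{i\tau\Psi}\zeta$ satisfies
\begin{equation}\label{kernel}
 \|G_\tau\|_{L^b}\,\le\,C_b(1+|\tau|)^{-1+1/b}~,\qquad 4<b\le\infty~.
\end{equation}
Let us recall the argument of \cite{flx}, for $\tau\ge1$. One has
$\det\nabla^2\Psi=|\xi_h|^2\xi_3/|\xi|^9$. Decompose $\zeta$ dyadically
according to the size $\eta$ of $|\xi_h|^2|\xi_3|$. Each piece is supported
in a set of measure $O(\eta)$. By the Hausdorff-Young inequality, the
pieces with $\eta\le1/\tau$ contribute $O(\tau^{-1+1/b})$. For the other
pieces, rescale $\xi_3$ by $\eta$ near the plane $\xi_3=0$, and $\xi_h$ by
$\eta^{1/2}$ near the axis $\xi_h=0$. The phases $\Psi/\eta$ and
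$(\Psi\mp1)/\eta$ then have bounded derivatives and uniformly nondegenerate
Hessians. Stationary phase gives the bound $C\eta(\eta\tau)^{-3/2}$ in
$L^\infty$, and Plancherel's theorem gives $C\eta^{1/2}$ in $L^2$. The
bound in $L^b$ is thus $C\eta^{1-1/b}(\eta\tau)^{-\frac32(1-2/b)}$. For
$b>4$, the sum over $\eta\ge1/\tau$ is $O(\tau^{-1+1/b})$.

\medskip\noindent{\bf Proof of Lemma~\ref{strich}.} Let $\nu=\Omega/k$ and
$W_\pm(t)=e^{\pm it\Omega\Psi}(P_{\le2k}-P_{\le k/4})$. As
$|\xi|^2\ge k^2/4$ on the support of $P_k$, we can write
\[
 \vartheta(t)S_k(t)\,=\,e^{-\nu t}\sum_\pm n_\pm(t)W_\pm(t)~,
\]
where the kernels of the multipliers $n_\pm(t)$ are bounded in $L^1$,
uniformly in $t$ and $k$. We drop the sign. From \eqref{kernel}, scaling
and the Riesz-Thorin theorem,
\[
 \|W(t)\|_{L^1\to L^q}\le Ck^{3-\frac3q}(\Omega|t|)^{-1+\frac1q}~,\qquad
 \|W(t)\|_{L^{q'}\to L^q}\le Ck^{3-\frac6q}(\Omega|t|)^{-1+\frac2q}~.
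\]
For $\alpha>0$ we have
$\int_0^\infty e^{-\nu t/2}(\Omega t)^{-1+\alpha}\dd t=C_\alpha\Omega^{-1}k^\alpha$.
Since $k^3/\Omega=\lambda^3$, Young's inequality in time gives \eqref{str2}
for $b=1$ and $b=q'$.

Next, let $\mathcal Tg_0(t)=e^{-\nu t/2}W(t)g_0$ for $t>0$. Because
$e^{-\nu(t+t')/2}\le e^{-\nu|t-t'|/2}$, the same computation bounds
$\mathcal T\mathcal T^*$ from $L^2(\RR_+,L^{q'})$ to $L^2(\RR_+,L^q)$ by
$C\lambda^3k^{-4/q}$. This proves \eqref{str1}. By the Cauchy-Schwarz
inequality, the square of the $L^q$ norm of the integral in \eqref{str2} is
at most
\[
 C\nu^{-1}\int_0^te^{-\nu(t-t')}\|W(t-t')g(t')\|_{L^q}^2\dd t'~.
\]
We integrate in $t$ and use the bound on $\mathcal T$. As
$\nu^{-1/2}=\lambda^{3/2}k^{-1}$, we get \eqref{str2} for $b=2$.

Finally, on the support of $a$ or $\tilde a$, the rescaled Hessian
determinant is bounded from below by $c\epsilon^2$, and each derivative of
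the rescaled amplitude costs $C/\epsilon$. Stationary phase then bounds the
kernels of $aW(t)$ and $\tilde aW(t)$ by
$\epsilon^{-C}k^3(1+\Omega|t|)^{-3/2}$. By interpolation with $L^2$, the
time factors in the two bounds on $W(t)$ can both be replaced by
$\epsilon^{-C}(1+\Omega|t|)^{-\frac32(1-2/q)}$. The integral of this
function is at most $\epsilon^{-C}\Omega^{-1}$. Repeating the proof, we
gain at least a factor $\epsilon^{-C}k^{-1/q}$ in each estimate. \fin

\medskip\noindent{\bf Proof of Lemma~\ref{speed}.} After the change of
variables $\xi=k\xi'$, the kernel is a sum of two oscillatory integrals
over $\frac12\le|\xi'|\le2$, with phases
\[
 k\bigl(x\cdot\xi'\pm\sigma\Psi(\xi')\bigr)~,\qquad
 \sigma\,=\,\Omega t/k\,\le\,\lambda^{-11/4}~.
\]
The amplitudes are bounded by a fixed power of $K$, and each derivative
costs at most $C/\epsilon$. On their support, either
$\min(|\xi'_3|,|\xi'_h|)\le2\epsilon|\xi'|$ or $\lambda\ge1/(2\epsilon)$. In
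both cases
\[
 |\nabla_h\Psi(\xi')|\,=\,\frac{|\xi'_3||\xi'_h|}{|\xi'|^3}\,\le\,4\epsilon\lambda~,
 \qquad |\partial_3\Psi(\xi')|\,\le\,2~.
\]
Hence $\sigma|\nabla_h\Psi|\le\frac14r\lambda^{-1/2}$ and
$\sigma|\partial_3\Psi|\le\frac14\lambda^{-1/2}$. If $x$ is outside the
cylinder in the statement, it follows that
$|x\pm\sigma\nabla\Psi|\ge cK^{-1/8}(1+|x|)$. The higher derivatives of
$\sigma\Psi$ are bounded. Each integration by parts thus gains a factor
$Ck^{-1}\epsilon^{-1}K^{1/4}(1+|x|)^{-1}\le CK^{-1/2}(1+|x|)^{-1}$, and the
lemma follows. \fin

\end{document}
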